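\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A sharp second law for relativistic Brownian motion\\ under delayed feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
No signal outruns light, so a distant Maxwell demon acts on outdated information. We determine how much power such a demon can still draw from a heat bath. For the relativistic Langevin equation in $d$ dimensions we bound the exponential moments of the absorbed heat, uniformly over all initial states and all feedback protocols with delay $\tau$. The only quantitative assumption is a bound on the spatial variation of the applied force. At large delay the maximal power is asymptotic to $(d/2)\,k_BT\ln\tau/\tau$, with a prefactor independent of mass, friction and field strength. Two explicit engines attain this law. One uses only a spatially uniform feedback force. The other fits in a small box and shows that the maximal power at distance $L$ is asymptotic to $(d/4)\,c\,k_BT\ln L/L$. We also find that the exponential average of the heat, which in Newtonian dynamics grows at a rate independent of the delay, grows only polynomially per delay time for a relativistic particle.
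\end{abstract}

\section{Introduction}

When a command from Earth reaches a rover on Mars, it answers a situation that is at least six minutes old. Maxwell's demon faces the same difficulty when it is moved away from the particle it controls. At distance $L$, a time $\tau=2L/c$ passes between a fluctuation and any response to it. How much work can be extracted under this constraint?

Pal and Deffner \cite{Pal} recognized that relativistic causality obstructs the demon. They identified heat, work and entropy production for the relativistic Ornstein--Uhlenbeck process \cite{Debbasch,Dunkel} and derived its fluctuation theorems. For delayed feedback they proposed the relation $\la e^{-R}\ra=1-\lambda+\Lambda$, where $R$ is a dissipation function and $\lambda,\Lambda$ account for trajectories without a time-reversed partner. These quantities depend on the protocol, and $\lambda$ and $\Lambda$ are not evaluated. The relation therefore does not say how strong the obstruction is.

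Relativistic stochastic thermodynamics goes back to Refs.~\cite{Fingerle,Koide}. It now includes heat distributions \cite{Paraguassu} and covariant fluctuation theorems in flat \cite{Pei} and curved \cite{Cai} spacetime, for prescribed driving. In the Newtonian theory of feedback, the work is bounded by information measures \cite{Sagawa,RuizPino}. With delay it is also bounded by entropy pumping rates and by a Jacobian of the acausal reverse dynamics \cite{Munakata,RMT,Debiossac}. All of these bounds have to be computed for each controller. Rate limits are known for particular slow demons \cite{Rupprecht,Kiran}, and a range limit of a different origin has been discussed for a quantum demon \cite{AbdRabbou}. The closest protocol-independent result is the identity of Rosinberg, Tarjus and Munakata \cite{RTM},
\begin{equation}\label{eq:RTM}
\la e^{Q_t/k_BT}\ra=e^{d\gamma t},
\end{equation}
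for the heat $Q_t$ absorbed by a Newtonian particle with damping rate $\gamma$ in $d$ dimensions. It limits the power to $d\gamma k_BT$, whatever the delay. To our knowledge, the optimum over all delayed protocols has not been determined.

The aim of this paper is to find that optimum at large delay. We will prove that
\begin{equation}\label{eq:law}
P_{\max}(\tau)=\frac{k_BT}{\tau}\left[\frac d2\,\ln(\gamma\tau)+O\big(\ln\ln(\gamma\tau)\big)\right].
\end{equation}
Section~\ref{sec:model} defines the protocols. Section~\ref{sec:FT} derives a fluctuation inequality that contains no protocol-dependent term and implies the upper bound in Eq.~\eqref{eq:law}. Section~\ref{sec:demon} constructs demons that attain it. We close with remarks on experiments and on what remains open.

\section{Stochastic energetics with delayed control}\label{sec:model}

Consider a particle of rest mass $M$ in $\mathbb R^d$, described in the rest frame of a bath at temperature $T=1/\beta$. We set $c=k_B=1$ and measure lengths and times in an arbitrary but fixed unit. The state $\Gamma=(x,p)$ obeys
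\begin{equation}\label{eq:Lang}
dx=v\,dt,\qquad dp=\big[F(x,t)-g\,v\big]\,dt+\sqrt{2D}\,dB_t .
\end{equation}
Here $v=p/p^0$, $p^0=\sqrt{p^2+M^2}$, $g=\gamma M$, and $B_t$ is a Wiener process. The Maxwell--J\"uttner distribution is stationary for $D=gT$, which we assume. The time dilation factor $h(p)=M/p^0=\sqrt{1-v^2}$ satisfies
\begin{equation}\label{eq:h}
\frac{h^3}{M}\le\nabla_pv\le\frac hM,\qquad h(p)\le h(p')\left(1+\frac{|p-p'|}{M}\right),
\end{equation}
where the first relation bounds the eigenvalues of the symmetric matrix $\nabla_pv=(1-vv^{\mathsf T})/p^0$.

We call a field $F$ \emph{admissible} if it is measurable, is bounded and Lipschitz in $x$ on bounded sets, and satisfies
\begin{equation}\label{eq:adm}
|F(x,t)-F(y,t)|\le f\,(1+|x-y|)\qquad\text{for all }x,y,t,
\end{equation}
with a fixed $f>0$. The local bounds only make Eq.~\eqref{eq:Lang} well posed and never enter our estimates. Condition~\eqref{eq:adm} allows potentials of bounded slope or bounded curvature, nonconservative forces, and spatially uniform forces of any size.

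An \emph{open-loop protocol} is a deterministic admissible field. To define feedback, let $(\mathcal F_t)$ be a filtration for which $B$ is a Wiener process and $\Gamma_0$ is $\mathcal F_0$-measurable. A \emph{protocol with delay $\tau$} is a random admissible field whose values up to time $t+\tau$ are $\mathcal F_t$-measurable, for every $t\ge0$. The demon may thus measure position and momentum continuously, with or without errors, keep all records, and use random numbers. The model of Ref.~\cite{Pal} is the special case
\begin{equation}\label{eq:PD}
F(x,t)=-\nabla U(x,\alpha(t))+F_{\rm fb}[\mathbf X_{t-\tau}],
\end{equation}
with a prescribed parameter $\alpha(t)$ and a uniform force that depends on the trajectory up to time $t-\tau$.

The heat absorbed from the bath is \cite{Sekimoto,Pal}
\begin{equation}\label{eq:Q}
Q_t=p^0_t-p^0_0-\int_0^tF\cdot v\,ds=\int_0^t\big(D\,\nabla_p\!\cdot v-g\,v^2\big)\,ds+\sqrt{2D}\int_0^tv\cdot dB_s ,
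\end{equation}
with an It\^o integral on the right. Both integrands on the right are bounded. We define the power by $P=\limsup_{t\to\infty}\la Q_t\ra/t$, and $P_{\max}(\tau)$ as its supremum over initial states and protocols with delay $\tau$. By the first law, the extracted work is $Q_t$ minus the increase of the particle's energy. Hence $P$ bounds the rate of work extraction whenever the energy is bounded below and has a finite initial mean. As usual, the cost of erasing the demon's memory is not subtracted.

Following the idea behind Eq.~\eqref{eq:RTM}, we absorb the stochastic integral in Eq.~\eqref{eq:Q} into a change of friction. For real $\theta$ and any path functional $\mathcal O\ge0$, Girsanov's theorem \cite{KS} gives
\begin{equation}\label{eq:tilt}
\la e^{\theta\beta Q_t}\,\mathcal O\ra=\la e^{\int_0^tV_\theta(p_s)\,ds}\,\mathcal O\ra_\theta,\qquad
V_\theta=\theta g\,\nabla_p\!\cdot v-\theta(1-\theta)\beta g\,v^2 .
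\end{equation}
The average $\la\cdot\ra_\theta$ refers to Eq.~\eqref{eq:Lang} with friction $(1-2\theta)g$ and unchanged $D$. Since $v^2\ge1-h$, we have for $0<\theta\le1$
\begin{equation}\label{eq:V}
V_\theta\le Kh-\sigma_\theta,\qquad K=d\gamma+\beta g,\qquad\sigma_\theta=\theta(1-\theta)\beta g .
\end{equation}

Below, $C$ and $\delta$ are positive constants that may change from line to line. They depend only on $d,M,\gamma,T,f$ and, where it appears, $\theta$.

\section{Fluctuation theorems and the second law}\label{sec:FT}

Given the history up to some instant, the field is fixed for the following time $\tau$. The main task is therefore to bound the heat for an open-loop protocol that starts from an exactly known state. We do this with two tools, a time-reversal identity and an estimate for a short time step.

\subsection{Time reversal}

Fix an open-loop protocol on $[0,s]$. The reverse process $\mathbf X^R$ solves Eq.~\eqref{eq:Lang} with the field $F(x,s-u)$ at time $u$, and with noise $B^R$. Let $\dagger$ map a path $(x_u,p_u)$ to $(x_{s-u},-p_{s-u})$. We need the detailed fluctuation theorem \cite{Crooks,Pal} in the form
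\begin{equation}\label{eq:DFT}
\int d\Gamma\,\la e^{\beta Q_s}\,\mathcal O[\mathbf X]\ra_\Gamma=\int d\Gamma'\,\la\mathcal O[(\mathbf X^R)^\dagger]\ra^R_{\Gamma'}\qquad(\mathcal O\ge0),
\end{equation}
where the subscripts are initial states.

To verify it, first remove the friction. For each noise path the flow then preserves phase-space volume, and the reversed path solves the reversed equation with the Wiener process $B_s-B_{s-u}$. Thus $\dagger$ exchanges the two frictionless path measures started from Lebesgue measure. Restoring the friction multiplies each measure by the Girsanov weight
\[
\exp\left[-\frac{\beta Q_s}2+\int_0^s\left(\frac g2\,\nabla_p\!\cdot v-\frac{\beta g}4\,v^2\right)du\right].
\]
The heat is odd under $\dagger$ and the integral is even, which proves Eq.~\eqref{eq:DFT}.

The noises that generate a path and its reverse can be read off from Eq.~\eqref{eq:Lang}. With $\Pi=p_s-p_0-\int_0^sF\,du$ and $\Delta x=x_s-x_0$, they are $\sqrt{2D}\,B_s=\Pi+g\Delta x$ and $\sqrt{2D}\,B^R_s=\Pi-g\Delta x$. Consequently
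\begin{equation}\label{eq:LZ}
|B_s|^2+|B^R_s|^2\ge\beta g\,|\Delta x|^2 ,
\end{equation}
whatever the force. Eliminating the drift in this way is the idea of the forward--backward decomposition of Lyons and Zheng \cite{LZ}.

\subsection{A single short step}

The bath blurs an exactly known state, but it does so slowly if the particle moves close to the speed of light. We now show that in this case little heat can be absorbed.

Fix an open-loop protocol, an initial state $(x_*,p_*)$ and a duration $0<a\le1$. Define
\[
\bar p_s=p_*+\int_0^sF(x_*,u)\,du,\qquad m=\frac1a\int_0^ah(\bar p_s)\,ds .
\]
The number $m$ is known at the start of the step. For $0<\theta\le1$, $q>1$ and any function $H\ge0$ we claim that
\begin{align}
\la e^{\theta\beta Q_a}\ra&\le e^{a(C_1m-\sigma_\theta)},\label{eq:fast}\\
\la e^{\theta\beta Q_a}H(\Gamma_a)\ra&\le e^{Caq/(q-1)}\left(\int d\Gamma\,\rho\,H^q\right)^{1/q},\label{eq:slow}
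\end{align}
with a constant $C_1$ and a function $\rho$ that obeys
\begin{equation}\label{eq:rho}
\rho(x,p)\le C\,a^{-2d}\,m^{-3d}\;\one_{\{|x-x_*|\le1\}}\;e^{-|p-\bar p_a|^2/8D}.
\end{equation}

During the step the particle stays within unit distance of $x_*$, so $|F(x_s,s)-F(x_*,s)|\le2f$. Hence $\la|p_s-\bar p_s|\ra_\theta\le C$, and Eq.~\eqref{eq:h} gives $\int_0^a\la h(p_s)\ra_\theta\,ds\le Cam$. Equation~\eqref{eq:fast} follows from Eqs.~\eqref{eq:tilt} and \eqref{eq:V}, because $e^y\le1+e^Ky$ for $0\le y\le K$.

Next, let $\rho$ be the law at time $a$ of the reference process $p_s=\bar p_s+\sqrt{2D}B_s$, $\dot x=v$. Its drift differs from the true one by at most $2f+g$. The product of the Girsanov density and $e^{\theta\beta Q_a}$ is therefore the exponential of a stochastic integral plus a time integral, both with bounded integrands. Its $L^{q/(q-1)}$ norm is at most $e^{Caq/(q-1)}$. H\"older's inequality gives Eq.~\eqref{eq:slow}.

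To bound $\rho$ we vary two modes of the noise, which is an elementary form of Malliavin's method. Write
\[
B_{as}=\sqrt a\,\big[sZ_1+\varphi(s)Z_2+\omega(s)\big],\qquad\varphi(s)=\frac{\sqrt2}{\pi}\sin\pi s,\qquad0\le s\le1 .
\]
Here $Z_1,Z_2$ are standard normal vectors, $\omega$ is the rest of the sine series of the Brownian bridge, and the three are independent. Fix $\omega$ and put $\mathcal Z=1+|Z_1|+|Z_2|+\sup|\omega|$. We have $p_a=\bar p_a+\sqrt{2Da}\,Z_1$, and by Eq.~\eqref{eq:h}
\[
\frac{\partial x_a}{\partial Z_2}=a\sqrt{2Da}\int_0^1\varphi(s)\,\nabla_pv(p_{as})\,ds
\ \ge\ \frac{\delta\,a^{3/2}}{\mathcal Z^3}\int_0^1\varphi(s)\,h(\bar p_{as})^3\,ds
\ \ge\ \frac{\delta\,a^{3/2}m^3}{\mathcal Z^3}
\]
as symmetric matrices. The last step uses $m^3\le(\int\varphi h^3)(\int\varphi^{-1/2})^2$. Positive definiteness makes the map $(Z_1,Z_2)\mapsto(p_a,x_a)$ injective, and its Jacobian is at least $\delta a^{2d}m^{3d}\mathcal Z^{-3d}$. The conditional density of $\Gamma_a$ is thus at most
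\[
Ca^{-2d}m^{-3d}\,\mathcal Z^{3d}e^{-(Z_1^2+Z_2^2)/2}\le Ca^{-2d}m^{-3d}\,(1+\sup|\omega|)^{3d}\,e^{-Z_1^2/4}.
\]
Averaging over $\omega$ proves Eq.~\eqref{eq:rho}.

\subsection{Heat absorbed without feedback}

We now prove that every open-loop protocol and every initial state satisfy
\begin{equation}\label{eq:open}
\la e^{\theta\beta Q_t}\ra\le C(1+t)^{\theta d/2}\quad(0<\theta<1),\qquad\la e^{\beta Q_t}\ra\le C(1+t)^{8d}.
\end{equation}
For $t\le1$ this follows from $V_\theta\le K$, so let $t\ge1$.

\subsubsection{The case $0<\theta<1$}

Let $\chi(p)$ be the indicator of the bounded set $\{h\ge\sigma_\theta/2K\}$. We first show that
\begin{equation}\label{eq:chi}
\la e^{\theta\beta Q_t}\chi(p_t)\ra\le C(1+t)^{\theta d/2}.
\end{equation}
Divide $[0,t]$ into $\lceil t\rceil$ equal steps, of length $a\in[1/2,1]$. Let $t_*$ be the start of the first step with $m\ge\sigma_\theta/C_1$, and let $t_*=t$ if there is none. This is a stopping time. By Eq.~\eqref{eq:fast}, $e^{\theta\beta Q}$ is a supermartingale along the grid up to $t_*$, so $\la e^{\theta\beta Q_{t_*}}\ra\le1$. The event $t_*=t$ thus contributes at most one. Otherwise it suffices, by the Markov property, to bound the average over $[t_*,t]$ uniformly in $t_*$ and in the state $(x_*,p_*)$ at that time.

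Let $s=t-t_*-a$, and let $H(\Gamma)=\la e^{\theta\beta Q_s}\chi(p_s)\ra_\Gamma$ refer to the last $s$ time units of the protocol. By Eqs.~\eqref{eq:slow} and \eqref{eq:rho} with $q=1/\theta$, the average over $[t_*,t]$ is at most
\[
C\left(\int_{|x-x_*|\le1}d\Gamma\,H^{1/\theta}\right)^{\theta}.
\]
Put $\eta=(1-\theta)/4$. Since $\la e^{|B_s|^2/4t}\ra\le2^{d/2}$, H\"older's inequality gives
\[
H(\Gamma)^{1/\theta}\le C\la e^{\beta Q_s}\,\chi(p_s)\,e^{-\eta|B_s|^2/t}\ra_\Gamma .
\]
We integrate over $\Gamma$ and apply Eqs.~\eqref{eq:DFT} and \eqref{eq:LZ}. The reverse path starts at $(x',p')$ and has to end within unit distance of $x_*$, so that $|\Delta x|\ge(|x'-x_*|-1)_+$. Therefore
\[
\int_{|x-x_*|\le1}d\Gamma\,H^{1/\theta}\le C\int dx'\,dp'\,\chi(p')\,e^{-\eta\beta g(|x'-x_*|-1)_+^2/t}\la e^{\eta|B^R_s|^2/t}\ra\le Ct^{d/2},
\]
which proves Eq.~\eqref{eq:chi}.

To remove $\chi$, insert the identity
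\[
1=e^{-K\int_0^t\chi\,du}+K\int_0^tds\,\chi(p_s)\,e^{-K\int_s^t\chi\,du}
\]
into the right side of Eq.~\eqref{eq:tilt}. By Eq.~\eqref{eq:V} we have $V_\theta-K\chi\le-\sigma_\theta/2$, and hence
\[
\la e^{\theta\beta Q_t}\ra\le1+K\int_0^tds\,e^{-\sigma_\theta(t-s)/2}\la e^{\theta\beta Q_s}\chi(p_s)\ra\le C(1+t)^{\theta d/2}.
\]

\subsubsection{The case $\theta=1$}

Now $\sigma_1=0$. We use $\lceil t^2\rceil$ equal steps, so that $1/2t\le a\le1/t$, and stop at the first step with $m\ge1/t$. The same supermartingale argument, applied to $e^{\beta Q_u-C_1u/t}$, gives $\la e^{\beta Q_{t_*}}\ra\le e^{C_1}$.

Apply Eq.~\eqref{eq:slow} with $q=1+1/t$ and $H(\Gamma)=\la e^{\beta Q_s}\ra_\Gamma$. The prefactor is bounded, and $H\le e^{Kt}$ implies $H^q\le e^KH$. By Eqs.~\eqref{eq:rho} and \eqref{eq:DFT},
\[
\int d\Gamma\,\rho H\le Ct^{5d}\int dx'\,dp'\,\la\one_{\{|x^R_s-x_*|\le1\}}\,e^{-|p^R_s+\bar p_a|^2/8D}\ra^R_{(x',p')}.
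\]
Because $|v|<1$, a contributing path stays within distance $1+t$ of $x_*$. This confines $x'$ to a volume $Ct^d$. By Eq.~\eqref{eq:adm}, it also shows that $p^R_s-p'-\sqrt{2D}B^R_s$ lies within $Ct^2$ of a fixed vector, the time integral of the force at $x_*$. At fixed noise, the integral over $p'$ is thus at most $Ct^{2d}$. We obtain $\int\rho H\le Ct^{8d}$, which completes the proof of Eq.~\eqref{eq:open}.

\subsection{Fluctuation inequality for delayed feedback}

Consider any protocol with delay $\tau$. Conditioned on $\mathcal F_{n\tau}$, the state at time $n\tau$ and the field on $[n\tau,(n+1)\tau]$ are fixed, while the later noise is still a Wiener process. Equation~\eqref{eq:open} therefore applies to each such block. Conditioning successively, from the last block to the first, we find
\begin{align}
\la e^{\theta\beta Q_t}\ra&\le\left[C(1+\tau)^{\theta d/2}\right]^{\lceil t/\tau\rceil}\qquad(0<\theta<1),\label{eq:main}\\
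\la e^{\beta Q_t}\ra&\le\left[C(1+\tau)^{8d}\right]^{\lceil t/\tau\rceil}.\label{eq:main1}
\end{align}
These inequalities are our first main result. They hold for all $t,\tau>0$, all initial states and all protocols with delay $\tau$, with the same constants.

Jensen's inequality applied to Eq.~\eqref{eq:main} with $\theta=1/2$ gives the second law
\begin{equation}\label{eq:upper}
P_{\max}(\tau)\le\frac T\tau\left[\frac d2\ln(1+\tau)+C\right].
\end{equation}
Markov's inequality shows that single trajectories rarely do better. For $0<\theta<1$ and $y\ge0$,
\begin{equation}
{\rm Prob}\left\{\beta Q_t\ge\lceil t/\tau\rceil\left[\tfrac d2\ln(1+\tau)+C\right]+y\right\}\le e^{-\theta y}.
\end{equation}

Equation~\eqref{eq:main1} is a relativistic effect. For a Newtonian particle $V_1=d\gamma$ is constant, which is Eq.~\eqref{eq:RTM}, and the growth rate of $\la e^{\beta Q_t}\ra$ does not depend on $\tau$. Here the speed limit restricts the accessible phase-space volume, and the growth rate vanishes as $\tau\to\infty$. The range of $\theta$ cannot be extended beyond one. For $\theta>1$, Eqs.~\eqref{eq:h} and \eqref{eq:tilt} give $V_\theta\ge\delta$, so that $\la e^{\theta\beta Q_t}\ra\ge e^{\delta t}$ for every protocol.

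\section{Optimal Maxwell demons}\label{sec:demon}

The decay in Eq.~\eqref{eq:upper} is slow compared with the exponential loss of memory in a fixed harmonic trap. To attain it, the demon must protect its information while the signal travels. We use Szilard's engine \cite{Szilard} with many partitions, whose quasistatic operation is analyzed in Ref.~\cite{Song}. The partitions hold the particle in a small cell until the command arrives, and the cell is then expanded to a size close to $\sqrt\tau$. What has to be shown is that leakage, inertia and finite-time dissipation leave the leading term intact.

Let $\tau$ be large and put
\[
\mu=\frac1g,\qquad f_0=\frac{\min(f,g)}{2\sqrt d},\qquad\epsilon=\frac1{\ln\tau},\qquad w=A\ln\tau,\qquad b=w^2 ,
\]
with a constant $A$ chosen below. A cycle consists of a holding stage of length $\tau$ and an expansion of length $\epsilon\tau$. At time $u\in[0,\epsilon\tau]$ of the expansion, the confinement has size $R(u)$, where
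\[
R^2=R_0^2+2\epsilon\mu Tu,\qquad R_0=2b+3w,\qquad\kappa\equiv\dot R/R=\epsilon\mu T/R^2 .
\]
With $R_1=R(\epsilon\tau)$, the logarithmic expansion ratio is
\begin{equation}\label{eq:S}
S=\int_0^{\epsilon\tau}\kappa\,du=\ln\frac{R_1}{R_0}=\frac12\ln\tau-3\ln\ln\tau+O(1).
\end{equation}
In particular $\epsilon S\le1$.

\subsection{Storing the position}\label{sec:store}

Suppose that all force components obey $|F_i|\le f_0$, so that $|F|\le g/2$. By It\^o's formula the drift of $e^{\beta p^0/4}$ is
\[
\tfrac\beta4\,e^{\beta p^0/4}\left(F\cdot v-\tfrac34g\,v^2+D\,\nabla_p\!\cdot v\right).
\]
The bracket is below $-g/8$ for large $|p|$. Hence there is a constant $C_2$ with
\begin{equation}\label{eq:Lyap}
\la e^{\beta p^0_t/4}\ra\le C_2+e^{-\delta t}\la e^{\beta p^0_0/4}\ra .
\end{equation}
We take $C_2\ge e^{\beta M/4}$ and assume that the initial average is at most $C_2+1$.

With $N_t=\sqrt{2\mu T}B_t-\mu p_t$, Eq.~\eqref{eq:Lang} reads
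\begin{equation}\label{eq:over}
x_t-x_s=\mu\int_s^tF\,du+N_t-N_s .
\end{equation}
For a time interval $I$ of length at most $\tau^2$, define the event
\[
G=\big\{\mu|p_t|\le w\ \text{ and }\ |N_t-N_s|\le w+\mu f_0(t-s)\ \text{ for all }t\in I,\ 0\le s\le t\big\}.
\]
We claim that a sufficiently large $A$ gives
\begin{equation}\label{eq:G}
{\rm Prob}(G^c)\le C\tau^2e^{-\delta w}\le\tau^{-6}.
\end{equation}

Indeed, let $\xi_j=\sup_{j\le t\le j+1}\big(\mu|p_t|+\sqrt{2\mu T}|B_t-B_j|\big)$ for integers $j$. Equation~\eqref{eq:Lyap} and the bounded drift of $p$ give ${\rm Prob}(\xi_j>y)\le Ce^{-\delta y}$. This takes care of the first condition in $G$. If the second fails for $s\in[j,j+1]$ and $t\in[k,k+1]$ with $j\le k$, then one of $\xi_j$, $\xi_k$ and $\sqrt{2\mu T}|B_k-B_j|$ exceeds $[w+\mu f_0(k-j-1)]/3$. This has probability at most $Ce^{-\delta(w+k-j)}$. Summing over $j$ and over the at most $\tau^2+2$ values of $k$ proves Eq.~\eqref{eq:G}.

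On $G$, walls of slope $f_0$ hold the particle in the following sense.
\begin{quote}
\emph{Wall property.} Let $r(t)$ be continuous and nondecreasing on a subinterval of $I$. Suppose that $F_i=-f_0$ whenever $r\le x_i\le r+2w$, and that $x_i\le r$ initially. Then $x_i\le r+w$ throughout. The mirror image holds as well.
\end{quote}
Otherwise, take the first time $t$ at which $x_i-r$ reaches some level in $(w,2w)$, and the last earlier time $s$ at which it vanishes. Then $x_i(t)-x_i(s)>w$, whereas Eq.~\eqref{eq:over} gives $x_i(t)-x_i(s)\le w$ on $G$.

A \emph{partition} is a smooth even potential $\Psi\ge0$, supported in $[-4w,4w]$, with $|\Psi'|\le f_0$ everywhere and $\Psi'=f_0$ on $[-3w,-w]$. At the start of a holding stage we suddenly switch on
\begin{equation}\label{eq:lattice}
\sum_{i=1}^d\sum_{j\in\mathbb Z}\Psi(x_i-\zeta-jb),
\end{equation}
where $\zeta$ is drawn uniformly from $[0,b)$, independently for each cycle. This requires no measurement. Wherever the particle is, the mean cost is $(d/b)\int\Psi\le32\,df_0$. By the wall property, each coordinate moves by at most $b+w\le2b$ during the holding stage on $G$. Removing the partitions can only release energy.

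\subsection{A uniform feedback force}\label{sec:uniform}

Our first engine is of the form \eqref{eq:PD}. Let $z$ be the position at the start of the cycle. After the holding stage, the partitions are replaced by the trap $k(u)|x-z|^2/2$ with $k=T/R^2$, which is switched off at the end of the cycle. Recentering and softening a harmonic trap is the mechanism of the information machines of Refs.~\cite{Abreu,Bauer}. Its force is the sum of the prescribed force $-kx$ and the uniform feedback force $kz$. The protocol has delay $\tau$, and it is admissible for large $\tau$.

Since the trap force is unbounded, a rare escape could heat the particle for a long time. We therefore group $n=\lceil\ln\tau\rceil$ cycles into a \emph{run}, which ends with a reset. If $\hat p$ is the momentum after the $n$ cycles, the reset applies no force for a time $\tau$, the uniform force $-\hat p$ for unit time, and no force for a time $A'\tau$. After the pulse, $|p|$ is at most $g(\tau+1)$ plus the noise accumulated in that time, so $\la e^{\beta p^0/4}\ra\le e^{C\tau}$. For a large constant $A'$, Eq.~\eqref{eq:Lyap} brings this below $C_2+1$. We start with $p=0$, so every run meets the initial condition of Sec.~\ref{sec:store}.

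To analyze the $n$ cycles, consider an auxiliary process with the same noise in which the force components are clipped to $[-f_0,f_0]$. Let $G$ be its event from Sec.~\ref{sec:store}, with time counted from the start of the run. For each expansion and coordinate define the Gaussian process
\[
d\Xi=-\mu k\,\Xi\,du+\sqrt{2\mu T}\,dB_i,\qquad\Xi(0)=0 .
\]
Its variance solves $d\la\Xi^2\ra/du=2\mu T(1-\la\Xi^2\ra/R^2)$. Comparison with a sub- and a supersolution gives
\begin{equation}\label{eq:var}
\frac{R^2-R_0^2}{1+\epsilon}\le\la\Xi^2\ra\le R^2 .
\end{equation}
In the time variable $\int\mu k\,du$, the ratio $\Xi/R$ is an Ornstein--Uhlenbeck process with rate $1+\epsilon$ and variance at most one. It runs for a time $S/\epsilon\le\ln^2\tau$, so it leaves $[-w,w]$ with probability at most $Ce^{-\delta w^2}\ln^2\tau$. Add the conditions $|\Xi|\le wR$ to $G$, and call the result $G'$. Then ${\rm Prob}(G'^c)\le2\tau^{-6}$.

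Until the clipping acts, $Y=x_i-z_i+\mu p_i$ obeys $d(Y-\Xi)/du=-\mu k\,(Y-\Xi-\mu p_i)$. On $G'$ this implies $|Y-\Xi|\le2b+w$, and hence
\[
|x_i-z_i-\Xi|\le R_0 .
\]
The trap force is then at most $T(w+1)/R_0<f_0$ in each coordinate. So on $G'$ the clipping never acts, and the auxiliary and true processes coincide.

On $G'$, the work extracted from one coordinate in one expansion is
\[
-\int\frac{\dot k}2\,(x_i-z_i)^2\,du\ \ge\ T\int\kappa\,\frac{\Xi^2-2R_0|\Xi|}{R^2}\,du .
\]
By Eq.~\eqref{eq:var}, the right side has mean at least $T[(S-\frac12)/(1+\epsilon)-2]\ge TS-C$ and $L^2$ norm at most $CS$. Switching on the trap costs at most $dT/2$ on $G'$, and switching it off costs nothing. The heat of the $n$ cycles is the net extracted work plus the change of $p^0$, which is at least $-w/\mu$ on $G'$. By Eq.~\eqref{eq:Q}, the heat of the reset is always at least $-2|\hat p|$, and $|\hat p|\le w/\mu$ on $G'$.

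It remains to control $G'^c$. The heat of the $n$ cycles has $L^2$ norm at most $C\tau^2$. Since $|x-z|\le2\tau$, the force never exceeds $C\tau$ during the cycles, and $\hat p$ has $L^2$ norm at most $C\tau^3$. By the Cauchy--Schwarz inequality, $G'^c$ changes the averages above by at most $C$ in total.

A run thus absorbs mean heat at least $n(dTS-C)-Cw\ge n(dTS-C)$, and it lasts $n\tau[1+O(\epsilon)]$. Consequently
\begin{equation}\label{eq:Plow}
P\ge\frac{dTS-C}{\tau}.
\end{equation}
The mean energy between runs is bounded, so this heat is delivered as work. The shifts $\zeta$ can also be fixed in advance. The mean heat rate given the shifts is at most $d\gamma T$, so by Fatou's lemma some fixed sequence achieves Eq.~\eqref{eq:Plow}.

Combining Eqs.~\eqref{eq:upper}, \eqref{eq:S} and \eqref{eq:Plow}, we obtain for all large $\tau$
\begin{equation}\label{eq:sharp}
\frac d2\ln\tau-3d\ln\ln\tau-C\ \le\ \frac{\tau P_{\max}(\tau)}{T}\ \le\ \frac d2\ln\tau+C .
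\end{equation}
This is our second main result, announced in Eq.~\eqref{eq:law}. It holds for every $f>0$, and it remains true if only protocols of the form \eqref{eq:PD} are allowed. By Jensen's inequality, it also shows that the exponent $\theta d/2$ in Eq.~\eqref{eq:main} is optimal for every $\theta\in(0,1)$. For the same reason, the largest growth rate of $\la e^{\beta Q_t}\ra$ is of exact order $\ln\tau/\tau$.

\subsection{The demon at a distance}

Suppose that sensor readings are turned into commands only at a site whose distance from all sensors and actuators is at least $L$. Every protocol then has delay $2L$, and Eq.~\eqref{eq:upper} applies. The engine of Sec.~\ref{sec:uniform} does not show that this bound is sharp, because it acts in all of space. We therefore give a second engine, which occupies a region much smaller than $L$ and uses only bounded forces.

Let $\Phi$ vanish on the negative axis, with $\Phi'(y)=f_0\min(1,y/w)$ for $y\ge0$. With $\ell=R_1-3w$, define the box
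\[
U_{\rm box}=\sum_i\big[\Phi(x_i-\ell)+\Phi(-\ell-x_i)\big].
\]
In the holding stage we add those partitions of Eq.~\eqref{eq:lattice} whose support lies in $[-\ell,\ell]$. Let $z_i$ be the point of $[-(R_1-R_0),R_1-R_0]$ nearest to $x_i$ at the start of the cycle, and put $\nu_i=z_i/(R_1-R_0)$. In the expansion, the potential is that of $2d$ pistons,
\[
U=\sum_i\big[\Phi(x_i-\ell_i^+)+\Phi(\ell_i^--x_i)\big],\qquad\ell_i^\pm=\nu_i(R_1-R)\pm(R-3w).
\]
The pistons move outward from $z_i\pm2b$ to $\pm\ell$, so each cycle ends with $U=U_{\rm box}$.

These fields are used in the cube $\Omega=[-\ell-2w,\ell+2w]^d$. Within unit distance outside it, the force is interpolated convexly to $-\nabla U_{\rm box}$. If the particle is not found in $\Omega$, we set $z=0$. All sensors and actuators then lie in a region of diameter $O(\sqrt\tau)$. At all times $|F_i|\le f_0$, and $F_i=-f_0\,{\rm sgn}\,x_i$ for $|x_i|\ge\ell+w$.

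Start from $x=p=0$, fix a cycle $I$, and work on its event $G$. Applying Eq.~\eqref{eq:over} from the last time at which $|x_i|\le\ell+w$ shows that the particle stays in $\Omega$ during $I$.

In the holding stage each coordinate again moves by at most $2b$. To see this, take the lattice point $o\in[x_i+6w,\,x_i+6w+b)$ next to the starting position. It satisfies $o\ge-\ell+4w$. Either it carries a partition, and the particle stays below $o-2w$, or $o>\ell-4w$, and the particle stays below $\ell+2w<o+6w$. The displacement to the right is thus less than $b+12w\le2b$, and likewise to the left.

If $\nu_i=1$, the right piston coincides with the box wall throughout. If $\nu_i<1$, then $z_i$ is not smaller than the starting position, so $x_i\le\ell_i^+$ when the piston appears. The same holds on the left. Hence switching to the pistons does not raise the energy. The wall property gives $\ell_i^--2w\le x_i\le\ell_i^++2w$ during the expansion. In terms of $Y=x_i+\mu p_i-\nu_iR_1$, this implies
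\[
-(1+\nu_i)R\le Y\le(1-\nu_i)R,\qquad\text{that is,}\qquad\dot\ell_i^-\le\kappa Y\le\dot\ell_i^+ .
\]
The power delivered to the two pistons therefore obeys
\[
\dot\ell_i^+\,\Phi'(x_i-\ell_i^+)-\dot\ell_i^-\,\Phi'(\ell_i^--x_i)\ge-\kappa YF_i .
\]
Now $dY=\mu F_i\,du+\sqrt{2\mu T}\,dB_i$, $\dot\kappa=-2\kappa^2$ and $\kappa Y^2\le4\epsilon\mu T$. It\^o's formula for $\kappa Y^2$ gives
\[
-\int\kappa YF_i\,du=TS-\frac1\mu\int\kappa^2Y^2\,du-\left[\frac{\kappa Y^2}{2\mu}\right]_0^{\epsilon\tau}+\mathcal M
\ \ge\ (1-4\epsilon)TS-2\epsilon T+\mathcal M ,
\]
where $\mathcal M=\sqrt{2T/\mu}\int\kappa Y\one_{\{|Y|\le2R\}}\,dB_i$. This variable is defined also off $G$. It has mean zero and $\la\mathcal M^2\ra\le8\epsilon ST^2$.

Off $G$, the extracted work of a cycle, $-\int F\cdot v\,dt-\Delta U_{\rm box}$, is at least $-C\tau$. Equation~\eqref{eq:G} and the insertion cost from Sec.~\ref{sec:store} then give a mean work of at least $dTS-C$ per cycle. The energy $p^0+U_{\rm box}$ starts at its minimum, so the accumulated heat is at least the accumulated work. Thus Eq.~\eqref{eq:Plow} holds for this engine too.

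Place the demon at distance $L$ from this apparatus. Every round trip takes at most $2L+O(\sqrt\tau)$, so the engine can be run with $\tau=2L+O(\sqrt L)$, with local clocks timing the commands. Restoring units, the maximal power at distance $L$ is
\begin{equation}\label{eq:L}
P_{\max}=\frac{c\,k_BT}{L}\left[\frac d4\,\ln\frac{\gamma L}{c}+O\!\left(\ln\ln\frac{\gamma L}{c}\right)\right].
\end{equation}

\section{Concluding remarks}

\subsection{Potential experimental significance}

The bounds \eqref{eq:main}--\eqref{eq:upper} do not depend on the cause of the delay, so they apply equally to electronic latency. Charge carriers in graphene have been proposed as a realization of relativistic Brownian motion \cite{Pototsky}, with the Fermi velocity as the limiting speed. Where Eq.~\eqref{eq:Lang} describes such carriers, gate voltages could supply the partitions and pistons. Our engines are designed for the asymptotic regime, however. Because of the $\ln\ln\tau$ correction they approach the bound very slowly, and moderate delays would call for separately optimized protocols.

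\subsection{Summary}

We have derived a fluctuation inequality and a second law for relativistic Brownian motion that hold uniformly over all admissible protocols with a given delay. The second law is attained to leading order, both within the model of Ref.~\cite{Pal} and by a demon placed at a finite distance. In one delay time the demon can gain $k_BT$ times the logarithm of the volume that diffusion would cover in that time, and to leading order no more.

Some questions remain open. We have not determined the term of order $\ln\ln\tau$ in Eq.~\eqref{eq:sharp}, nor the best exponent in Eq.~\eqref{eq:main1}, which lies between $d/2$ and $8d$. Our constants also depend on $f$, so Eq.~\eqref{eq:sharp} does not cover fields whose spatial variation grows with the delay.

\end{document}
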